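\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\sn}{\mathbb S^{n-1}}
\newcommand{\PP}{\operatorname{\Pi}^{*,s}_p\!}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\vrad}{\operatorname{vrad}}
\newcommand{\sln}{\operatorname{SL}(n)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\d}{\,\mathrm d}

\title[Covering fractional polar projection bodies]{Covering fractional polar projection bodies and optimal anisotropic Sobolev constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fractional $L^p$ polar projection body of any function on $\R^n$ is shown to be covered by $n^{O(\log n)}$ ellipsoids whose volume radius is asymptotically the extremal one in the affine fractional $L^p$ Sobolev inequality. As a consequence, the optimal constant in the anisotropic fractional $L^p$ Sobolev inequality is determined, up to a factor tending to one as $n\to\infty$, for all $p\ge1$, all $0<s<1$ and uniformly for all norms. It depends on the unit ball only through its volume and its isotropic constant.
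\end{abstract}

\maketitle

\section{Introduction}

Let $0<s<1$ and $1\le p<n/s$, and write $q=np/(n-ps)$. To every star body $K\subset\R^n$ there corresponds an anisotropic fractional Sobolev inequality,
\begin{equation}\label{eq_aniso}
\|f\|_q^p\le\sigma_{p,s}(K)\int_{\R^n}\int_{\R^n}\frac{|f(x)-f(y)|^p}{\|x-y\|_K^{n+ps}}\d x\d y
\end{equation}
for $f\in W^{s,p}(\R^n)$, where $\sigma_{p,s}(K)$ denotes the smallest possible constant. The seminorms on the right were introduced by Ludwig \cite{LudwigPer,LudwigNorm}, who showed for $p=1$ that \eqref{eq_aniso} is equivalent to the isoperimetric inequality for anisotropic fractional perimeters.

For the Euclidean unit ball $B^n$, the constant has been computed for $p=1$ (see \cite{FS}) and for $p=2$ by Lieb \cite{Lieb}; for other $p$, see \cite{BMS}. Much less is known for general norms. In contrast to the classical Wulff problem, the isoperimetric sets are in general not homothetic to $K$ (see \cite{LudwigPer,Kreuml}), and no formula for them is available. The best general estimate known to us is
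\begin{equation}\label{eq_PS}
\sigma_{p,s}(K)\le\sigma_{p,s}(K^\star),
\end{equation}
where $K^\star$ is the centered ball with the volume of $K$. It follows from the anisotropic P\'olya--Szeg\H o inequalities of Haddad and Ludwig \cite{HL1,HLp} (see also \cite{Kreuml}).

Haddad and Ludwig encode all the seminorms in \eqref{eq_aniso} in a single set, the fractional $L^p$ polar projection body $\PP f$, with gauge function
\begin{equation}\label{eq_def}
\|\xi\|_{\PP f}^{ps}=\int_0^\infty t^{-ps-1}\,\|f(\cdot+t\xi)-f\|_p^p\d t .
\end{equation}
In these terms, \eqref{eq_PS} for all $K$ amounts to their affine fractional Sobolev inequality,
\begin{equation}\label{eq_affine}
\|f\|_q^p\le\sigma_{p,s}(B^n)\,n\omega_n^{\frac{n+ps}n}\,|\PP f|^{-\frac{ps}n},
\end{equation}
where $|\cdot|$ is volume and $\omega_n=|B^n|$. This is the fractional version of the affine Sobolev inequalities of Zhang \cite{Zhang} and of Lutwak, Yang, and Zhang \cite{LYZ}. We include their bodies as the case $s=1$ by setting $\|\xi\|_{\PP f}=\|\ip{\nabla f}{\xi}\|_p$ for $s=1$.

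Inequality \eqref{eq_affine} bounds the volume of $\PP f$ and says nothing about its shape. Our main result shows that in high dimensions there is a strong constraint on the shape as well. Let $\varphi$ be the standard normal density on $\R$ and put
\[
D(t)=\int_\R\big|\varphi(y+t)^{1/p}-\varphi(y)^{1/p}\big|^p\d y,\qquad
\gamma_{p,s}=\int_0^\infty t^{-ps-1}D(t)\d t
\]
for $0<s<1$. Put $\gamma_{p,1}=\|(\varphi^{1/p})'\|_p^p$ and
\[
R_{p,s}=(2\pi e)^{-1/2}\,\gamma_{p,s}^{-1/(ps)}.
\]
The volume radius of $M\subset\R^n$ is $\vrad(M)=(|M|/\omega_n)^{1/n}$.

\begin{theorem}\label{thm_cover}
Let $0<s\le1$ and $p\ge1$. There are $C$ and $n_0$, depending only on $p$ and $s$, such that for $n\ge n_0$ and non-zero $f\in W^{s,p}(\R^n)$, the body $\PP f$ is contained in the union of at most $n^{C\log n}$ centered ellipsoids of volume radius
\[
\Big(1+C\sqrt{\tfrac{\log n}n}\,\Big)\,R_{p,s}\,\|f\|_q^{-1/s}.
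\]
If $f^p$ is the standard Gaussian density, then $\PP f$ is a ball of radius at least $R_{p,s}\|f\|_q^{-1/s}$.
\end{theorem}

Adding the volumes of the ellipsoids gives \eqref{eq_affine} up to a factor $1+o(1)$. The covering property is much more restrictive than this volume bound: a cube of the extremal volume does not have it (see Lemma \ref{lem_smallball}). The closest earlier result that we know is Ball's theorem on shadows \cite{Ball}, which concerns $p=s=1$. It places the polar projection body of a convex body in one ellipsoid, with a constant that is attained by cubes and is larger than the constant for balls. Theorem \ref{thm_cover} reaches the constant for balls by allowing several ellipsoids, and Proposition \ref{prop_cube} shows that one ellipsoid is not enough.

From Theorem \ref{thm_cover} we obtain the optimal constants in \eqref{eq_aniso} asymptotically. Let $L_K$ be the isotropic constant of a convex body $K$.

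\begin{theorem}\label{thm_const}
Let $0<s<1$ and $p\ge1$. For every convex body $K\subset\R^n$ with centroid at the origin,
\[
\frac1{\sigma_{p,s}(K)}=\Big(1+O\Big(\frac{\log^3n}{\sqrt n}\Big)\Big)\,n\,\gamma_{p,s}\,\big(2\pi e\,n\,L_K^2\big)^{\frac{ps}2}\,|K|^{\frac{n+ps}n}
\]
as $n\to\infty$, where the error term depends only on $p$ and $s$. Up to an error of the same order, equality in \eqref{eq_aniso} holds if $f^p$ is a Gaussian density with the covariance matrix of $K$ and, for $p=1$, if $f$ is the indicator function of the Legendre ellipsoid of $K$.
\end{theorem}

For example, $\gamma_{2,s}=\Gamma(1-s)/(s\,8^s)$, and for $K=B^n$ and $p=2$ the formula agrees with the asymptotics of Lieb's constant. For the ball, symmetrization and the sharp Hardy inequality of Frank and Seiringer \cite{FS} already give explicit estimates for every $p$. The point of Theorem \ref{thm_const} is that it holds for all $K$, where symmetrization loses a constant factor. The theorem identifies this factor.

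\begin{corollary}\label{cor_loss}
Under the assumptions of Theorem \ref{thm_const}, and uniformly in $K$,
\[
\frac{\sigma_{p,s}(K^\star)}{\sigma_{p,s}(K)}=(1+o(1))\big(2\pi e\,L_K^2\big)^{\frac{ps}2}.
\]
Moreover, whenever $\PP f$ is convex, the right side of \eqref{eq_affine} can be multiplied by $(1+o(1))\big(2\pi e\,L^2_{\PP f}\big)^{-ps/2}$.
\end{corollary}

Thus the statement that \eqref{eq_PS} is sharp for convex bodies up to a factor independent of $n$ is equivalent to the slicing theorem of Klartag and Lehec \cite{KL}. For cubes, the ratio tends to $(\pi e/6)^{ps/2}$. By the recently announced simplex inequality for isotropic constants \cite{OpenAI}, its largest limit is $(2\pi/e)^{ps/2}$, which is attained by simplices.

Our results are asymptotic. They do not give the exact constants or extremal functions in a fixed dimension, they do not imply \eqref{eq_affine} with its exact constant, and they do not decide whether anisotropic fractional isoperimetric sets are convex or unique.

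The proofs use monotone maps, as in the approach of Cordero-Erausquin, Nazaret, and Villani \cite{CNV} to the classical Sobolev inequalities. The obstacle in the fractional case is that the Monge--Amp\`ere equation controls the map only at typical points, while a difference $f(x+t\xi)-f(x)$ involves a whole segment. In Section \ref{sec_lines} we cut the atypical points out of every line and close the resulting gaps. This lowers the energy and allows a comparison with the shift of a one-dimensional Gaussian. Section \ref{sec_random} turns this estimate into a random quadratic form that controls $\PP f$. In Section \ref{sec_cover} we sample from it and iterate, and in Section \ref{sec_const} we prove Theorem \ref{thm_const}.

\section{Preliminaries}

Throughout, $0<s\le1$ and $p\ge1$ are fixed and $n$ is sufficiently large in terms of $p$ and $s$. The letter $C$ denotes positive constants that depend only on $p$ and $s$ and may change from line to line. We write $\Delta_zf=f(\cdot+z)-f$. As usual, $W^{s,p}(\R^n)$ consists of the functions in $L^p(\R^n)$ with finite seminorm, and it is contained in $L^q(\R^n)$.

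\subsection{Polar projection bodies}\label{sec_bodies}

We refer to \cite{HL1,HLp} for background. Let $f\in W^{s,p}(\R^n)$. The gauge function of $\PP f$ is even and one-homogeneous, and
\begin{equation}\label{eq_cov}
\PP\,(cf)=c^{-1/s}\,\PP f,\qquad \PP\,(f\circ\phi^{-1})=\phi\,\PP f
\end{equation}
for $c>0$ and $\phi\in\sln$. For $s<1$ and a star body $K$, polar coordinates give
\begin{equation}\label{eq_polar}
\int_{\R^n}\int_{\R^n}\frac{|f(x)-f(y)|^p}{\|x-y\|_K^{n+ps}}\d x\d y=(n+ps)\int_K\|z\|_{\PP f}^{ps}\d z .
\end{equation}
Since $\|\Delta_{z+z'}f\|_p\le\|\Delta_zf\|_p+\|\Delta_{z'}f\|_p$, Minkowski's inequality yields
\begin{equation}\label{eq_subadd}
\|\xi+\xi'\|^s_{\PP f}\le\|\xi\|^s_{\PP f}+\|\xi'\|^s_{\PP f}.
\end{equation}
The gauge function is finite on some basis, by \eqref{eq_polar} if $s<1$. Hence it is finite and continuous by \eqref{eq_subadd}, and $\PP f$ is closed and contains the origin in its interior.

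For $s=1$, we have $\|\Delta_{t\xi}f\|_p\le t\|\xi\|_{\PP f}$, and $t^{-1}\|\Delta_{t\xi}f\|_p\to\|\xi\|_{\PP f}$ as $t\to0^+$. So, for all $0<s\le1$, if finitely many $f_j\in W^{s,p}(\R^n)$ satisfy $\sum_j|f_j(x)-f_j(y)|^p\le|f(x)-f(y)|^p$ for all $x,y$, then
\begin{equation}\label{eq_super}
\sum_j\|\xi\|^{ps}_{\PP f_j}\le\|\xi\|^{ps}_{\PP f}.
\end{equation}
In particular, $\PP f\subseteq\PP\,|f|$.

\subsection{Monotone maps}\label{sec_brenier}

We use the following results of Brenier \cite{Brenier} and McCann \cite{McCann95,McCann97}. For every probability density $g$ on $\R^n$, there is a convex function $\psi:\R^n\to(-\infty,\infty]$ such that $\nabla\psi$ pushes $g(x)\d x$ forward to the standard Gaussian measure. There is a Borel set $\Omega$ in the interior of the domain of $\psi$ with $\int_\Omega g=1$, at whose points $\psi$ has a second order Taylor expansion with Hessian $D^2\psi$, and
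\begin{equation}\label{eq_MA}
\det D^2\psi(x)=(2\pi)^{n/2}\,e^{|\nabla\psi(x)|^2/2}\,g(x)
\end{equation}
for $x\in\Omega$. We call $\psi$ the Brenier potential of $g$.

For a standard Gaussian vector $G$ in $\R^n$ and $\ell>0$, we have (see \cite{LM})
\begin{equation}\label{eq_chi}
\Prob\big(|G|^2<n-2\sqrt{n\ell}\,\big)\le e^{-\ell}.
\end{equation}

\subsection{Nets}

We need the $\varepsilon$-net theorem of Haussler and Welzl \cite{HW} for half-spaces (see also \cite[Section 10.2]{Matousek}).

\begin{theorem}[Haussler and Welzl]\label{thm_net}
There is an absolute constant $c$ with the following property. Let $A$ be a random vector in $\R^d$, let $0<\eta\le1/2$, and let $\mathcal H$ be a countable family of closed half-spaces with $\Prob(A\in H)\ge\eta$ for all $H\in\mathcal H$. Then there is a set of at most $c\,d\,\eta^{-1}\log(1/\eta)$ values of $A$ that meets every $H\in\mathcal H$.
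\end{theorem}

\subsection{Isotropic random vectors}\label{sec_iso}

A random vector is isotropic if it has mean zero and its covariance matrix is the identity. If $Z$ is uniformly distributed in a convex body $K$, the isotropic constant of $K$ is defined by
\[
L_K=(\det\operatorname{Cov}Z)^{1/(2n)}\,|K|^{-1/n},
\]
and the Legendre ellipsoid is the ellipsoid with the same moments of inertia as $K$. For the ball, $L_{B^n}^2=\omega_n^{-2/n}/(n+2)\to1/(2\pi e)$ as $n\to\infty$.

Let $W$ be isotropic with a log-concave density. Its one-dimensional marginals have densities bounded by $1$ (see \cite[Lemma 5.5]{LV}). By the affirmative solution of the Kannan--Lov\'asz--Simonovits conjecture (see Bizeul, Klartag, and Lehec \cite{BKL}), $W$ satisfies a Poincar\'e inequality with an absolute constant. By \cite{GM}, it follows that
\begin{equation}\label{eq_conc}
\Prob\big(|F(W)-\E F(W)|\ge t\big)\le Ce^{-t/C}
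\end{equation}
for $t>0$ and every $1$-Lipschitz function $F$. This is used only in Section \ref{sec_const}. If Klartag's earlier bound $C\log n$ for the Poincar\'e constant \cite{Klartag} is used instead, Theorem \ref{thm_const} follows with $\log^{7/2}n$ in place of $\log^3n$.

\section{A Gaussian Lower Bound along Lines}\label{sec_lines}

We start with a dual formula for $D(t)$. Set $J(r)=|r|^{p-1}\operatorname{sgn}r$. For $b,c\ge0$ and $\rho>0$,
\begin{equation}\label{eq_tangent}
|b-c|^p\ge J(1-\rho)\,b^p+J(1-1/\rho)\,c^p,
\end{equation}
with equality if $c=\rho b$. An inequality of this type also underlies the ground state representation in \cite{FS}. For $\rho<1$, it follows by applying the convexity of $r\mapsto r^p$ to
\[
b\le(1-\rho)\frac{|b-c|}{1-\rho}+\rho\,\frac c\rho .
\]
The case $\rho>1$ follows by exchanging $b$ and $c$, and the case $\rho=1$ is trivial.

For $t>0$ and $y\in\R$, put
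\[
\rho_t(y)=\Big(\frac{\varphi(y-t)}{\varphi(y)}\Big)^{1/p}=e^{(ty-t^2/2)/p},
\]
and define
\[
\alpha_t(y)=J\big(1-\rho_t(y)\big),\quad
\beta_t(y)=J\big(1-1/\rho_t(y)\big),\quad
\Lambda_t(y)=\alpha_t(y)+\beta_t(y+t).
\]
The functions $\alpha_t$ and $\beta_t$ are bounded above by $1$ and grow at most exponentially in absolute value, and $\beta_t$ is non-decreasing. The equality case of \eqref{eq_tangent} gives
\begin{equation}\label{eq_dual}
D(t)=\int_\R\big(\alpha_t(y)\varphi(y)+\beta_t(y)\varphi(y-t)\big)\d y=\int_\R\Lambda_t(y)\varphi(y)\d y .
\end{equation}

The next lemma is the one-dimensional core of the argument. Its second step is the familiar comparison of two statistical experiments by threshold tests (cf.\ \cite{Blackwell}).

\begin{lemma}\label{lem_line}
Let $\kappa:(0,\infty)\to[0,\infty)$ be non-increasing and integrable. Let $M\subseteq\R$ be a Borel set, let $u\in L^p(\R)$ be non-negative and vanish outside $M$, and let $Y:M\to\R$ satisfy
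\[
Y(r')-Y(r)\ge|M\cap[r,r']|
\]
for all $r<r'$ in $M$. Then
\[
\int_0^\infty\kappa(t)\,\|\Delta_tu\|_p^p\d t\ge\int_0^\infty\kappa(t)\int_M\Lambda_t(Y(r))\,u(r)^p\d r\d t .
\]
\end{lemma}

\begin{proof}
First, we close the gaps of $M$. Let $S(r)=\int_0^r1_M$. Removing a null set, we may assume that all points of $M$ are points of density one. Then $S$ is injective on $M$ and maps Lebesgue measure on $M$ to Lebesgue measure on $S(M)$. Define $v=u\circ S^{-1}$ and $y=Y\circ S^{-1}$ on $S(M)$, and set $v=0$ elsewhere.

The function $\Theta(b,c)=b^p+c^p-|b-c|^p$ is non-negative for $b,c\ge0$ and vanishes if $bc=0$. We have
\[
\int_0^\infty\kappa(t)\|\Delta_tu\|_p^p\d t
=2\|\kappa\|_1\|u\|_p^p-\frac12\int_M\int_M\Theta\big(u(r),u(r')\big)\,\kappa(|r-r'|)\d r\d r'.
\]
The corresponding formula for $v$ is obtained by replacing $\kappa(|r-r'|)$ with the number $\kappa(|S(r)-S(r')|)$, which is at least as large since $S$ is $1$-Lipschitz. Hence
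\begin{equation}\label{eq_gaps}
\int_0^\infty\kappa(t)\|\Delta_tu\|_p^p\d t\ge\int_0^\infty\kappa(t)\|\Delta_tv\|_p^p\d t .
\end{equation}

Next, we claim that for $t>0$ and $r\in\R$,
\begin{equation}\label{eq_pointwise}
|v(r)-v(r-t)|^p\ge\alpha_t\big(y(r)\big)\,v(r)^p+\beta_t\big(y(r-t)+t\big)\,v(r-t)^p,
\end{equation}
where a term is read as zero if the corresponding value of $v$ is zero. If one of the two values vanishes, this holds because $\alpha_t,\beta_t\le1$. Otherwise $r$ and $r-t$ lie in $S(M)$, and $y(r)\ge y(r-t)+t$ by assumption. So \eqref{eq_pointwise} follows from \eqref{eq_tangent} with $\rho=\rho_t(y(r))$ and the monotonicity of $\beta_t$.

Integrating \eqref{eq_pointwise} in $r$, we obtain
\[
\|\Delta_tv\|_p^p\ge\int_{S(M)}\Lambda_t(y(r))\,v(r)^p\d r=\int_M\Lambda_t(Y(r))\,u(r)^p\d r .
\]
These integrals are well defined in $[-\infty,\infty)$, as $\alpha_t$ and $\beta_t$ are bounded above. Together with \eqref{eq_gaps}, this proves the lemma.
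\end{proof}

\begin{proposition}\label{prop_direction}
There is $a\ge1$, depending only on $p$ and $s$, with the following property. Let $f\in W^{s,p}(\R^n)$ be non-negative and non-zero, let $X$ have density $g=f^p/\|f\|_p^p$, and let $\psi$ be the Brenier potential of $g$. If $\xi\ne0$ satisfies
\[
\Prob\big(\ip{D^2\psi(X)\xi}{\xi}<|\xi|\big)\le n^{-a},
\]
then
\[
\|\xi\|_{\PP f}^{ps}\ge\Big(1-\frac Cn\Big)\,\gamma_{p,s}\,\|f\|_p^p .
\]
\end{proposition}

\begin{proof}
We may assume that $\|f\|_p=1$. Let
\[
M=\{x\in\Omega:\ip{D^2\psi(x)\xi}{\xi}\ge|\xi|\},\qquad u=f\,1_M,\qquad\eta=\Prob(X\notin M).
\]
Set $Y=\ip{\nabla\psi}{\xi}/|\xi|$, so that $Y(X)$ is standard normal.

Fix $w\in\xi^\perp$ and let $M_w=\{r\in\R:w+r\xi\in M\}$. The function $r\mapsto\psi(w+r\xi)/|\xi|$ is convex and has derivative $Y(w+r\xi)$ at the points of $M_w$. Its right derivative is monotone and, at almost every point of $M_w$, has derivative $\ip{D^2\psi\,\xi}{\xi}/|\xi|\ge1$. Therefore
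\[
Y(w+r'\xi)-Y(w+r\xi)\ge|M_w\cap[r,r']|
\]
for $r<r'$ in $M_w$.

Let $\kappa$ be as in Lemma \ref{lem_line}. We apply that lemma on almost every line $w+\R\xi$ and integrate over $w$. Using $\Lambda_t\le2$ and \eqref{eq_dual}, we get
\[
\int_0^\infty\kappa(t)\|\Delta_{t\xi}u\|_p^p\d t
\ge\int_0^\infty\kappa(t)\int_M\Lambda_t(Y)\,g\d x\d t
\ge\int_0^\infty\kappa(t)\big(D(t)-2\eta\big)\d t .
\]
Since $\|\Delta_{t\xi}(f-u)\|_p\le2\eta^{1/p}$, Minkowski's inequality gives
\begin{equation}\label{eq_kappa}
\Big(\int_0^\infty\kappa(t)\|\Delta_{t\xi}f\|_p^p\d t\Big)^{1/p}
\ge\Big(\int_0^\infty\kappa(t)D(t)\d t\Big)^{1/p}-4\big(\eta\,\|\kappa\|_1\big)^{1/p}.
\end{equation}

It remains to choose $\kappa$. For $s<1$, take $\kappa(t)=\max\{t,\delta\}^{-ps-1}$ with $\delta^{p(1-s)}=1/n$. Since $D(t)\le\gamma_{p,1}t^p$, we have
\[
\int_0^\infty\kappa(t)D(t)\d t\ge\gamma_{p,s}-\frac Cn,\qquad\|\kappa\|_1\le Cn^{s/(1-s)},
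\]
and we put $a=p+s/(1-s)$.

For $s=1$, take $\kappa=(p+1)n^{p+1}1_{(0,1/n]}$, so that $\int_0^\infty\kappa(t)t^p\d t=1$ and $\|\kappa\|_1=(p+1)n^p$. Taylor's formula in $L^p(\R)$ gives $D(t)^{1/p}\ge\gamma_{p,1}^{1/p}t-Ct^2$, and hence $\int_0^\infty\kappa D\ge\gamma_{p,1}-C/n$. We put $a=2p$.

In both cases, the left side of \eqref{eq_kappa} is at most $\|\xi\|^s_{\PP f}$ and the right side is at least $\gamma_{p,s}^{1/p}-C/n$.
\end{proof}

\section{A Random Quadratic Form}\label{sec_random}

To use \eqref{eq_MA}, we cut $f$ into layers whose supports have controlled volume. This is the classical truncation method (cf.\ \cite{BCLS}). Long layers with a random offset make the loss negligible.

\begin{lemma}\label{lem_layers}
Let $f\in W^{s,p}(\R^n)$ be non-negative with $\|f\|_q=1$. There are finitely many non-negative, non-zero $f_j\in W^{s,p}(\R^n)$ and numbers $t_j>0$ such that \eqref{eq_super} holds, $|\{f_j>0\}|\le t_j^{-q}$, and
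\[
\sum_jt_j^{q-p}\,\|f_j\|_p^p\ge1-\frac C{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Let $m=\sqrt n$. For $b\in[0,m)$ and $j\in\mathbb Z$, put $t_j=e^{b+jm}$ and
\[
f_j=\min\{(f-t_j)_+,\,t_{j+1}-t_j\}.
\]
Then $\sum_j|f_j(x)-f_j(y)|=|f(x)-f(y)|$, which gives \eqref{eq_super} for every finite subfamily. The volume bound is Chebyshev's inequality.

If $t_j<f(x)\le t_{j+1}$ and $w=\log(f(x)/t_j)$, then
\[
t_j^{q-p}f_j(x)^p=f(x)^q\,(1-e^{-w})^p\,e^{-(q-p)w}\ge f(x)^q\big(1-pe^{-w}-(q-p)m\big).
\]
If $b$ is uniformly distributed on $[0,m)$, then $w$ is uniformly distributed on $(0,m]$ for every $x$ with $f(x)>0$. Hence there is $b$ such that
\[
\sum_{j\in\mathbb Z}t_j^{q-p}\|f_j\|_p^p\ge1-\frac pm-(q-p)m .
\]
Since $q-p=p^2s/(n-ps)$, a suitable finite subfamily has the required properties.
\end{proof}

\begin{proposition}\label{prop_random}
There is a number $R_n$ of the form $(1+C\sqrt{\log n/n})\,R_{p,s}$ with the following property. For every $f\in W^{s,p}(\R^n)$ with $\|f\|_q=1$, there is a random positive definite matrix $A$ with $\det A\ge1$ such that
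\[
\Prob\big(\ip{A\xi}{\xi}<R_n|\xi|\big)\ge n^{-a-1}
\]
for every non-zero $\xi\in\PP f$.
\end{proposition}

\begin{proof}
Since $\PP f\subseteq\PP\,|f|$, we may assume that $f\ge0$. Let $f_j$ and $t_j$ be as in Lemma \ref{lem_layers}. Let $X_j$ have density $g_j=f_j^p/\|f_j\|_p^p$, and let $\psi_j$ be the Brenier potential of $g_j$. Put $\ell=(a+2)\log n$.

The set $\{g_j>0\}$ has volume at most $t_j^{-q}$, so
\[
\Prob\big(g_j(X_j)<e^{-\ell}\,t_j^q\big)\le e^{-\ell}.
\]
Combining this with \eqref{eq_MA} and \eqref{eq_chi}, and using $\ell\le n$, we see that with probability at least $1-2e^{-\ell}$,
\begin{equation}\label{eq_det}
\big(\det D^2\psi_j(X_j)\big)^{1/n}\ge m_j,\qquad\text{where}\quad m_j=\sqrt{2\pi e}\;t_j^{q/n}\,e^{-2\sqrt{\ell/n}}.
\end{equation}
Let $A_j=D^2\psi_j(X_j)/m_j$ if \eqref{eq_det} holds, and let $A_j$ be the identity otherwise. Define $A=A_j$, where the index $j$ is chosen independently, with probability proportional to $t_j^{q-p}\|f_j\|_p^p$.

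Suppose that $\xi\ne0$ and $\Prob(\ip{A\xi}{\xi}<R_n|\xi|)<n^{-a-1}$. We have to show that $\xi\notin\PP f$. By Markov's inequality, the indices $j$ with
\[
\Prob\big(\ip{A_j\xi}{\xi}<R_n|\xi|\big)\le\tfrac12n^{-a}
\]
have total probability at least $1-2/n$. For such $j$, the vector $\xi_j=\xi/(m_jR_n)$ satisfies
\[
\Prob\big(\ip{D^2\psi_j(X_j)\xi_j}{\xi_j}<|\xi_j|\big)\le\tfrac12n^{-a}+2n^{-a-2}\le n^{-a}.
\]
We apply Proposition \ref{prop_direction} to $f_j$ and $\xi_j$. Since $qps/n=q-p$, we obtain
\begin{align*}
\|\xi\|_{\PP f_j}^{ps}
&\ge\Big(1-\frac Cn\Big)\gamma_{p,s}\,(m_jR_n)^{ps}\,\|f_j\|_p^p\\
&=\Big(1-\frac Cn\Big)\Big(\frac{R_n}{R_{p,s}}\Big)^{ps}e^{-2ps\sqrt{\ell/n}}\;t_j^{q-p}\|f_j\|_p^p .
\end{align*}
Summing over these $j$ and using \eqref{eq_super} and Lemma \ref{lem_layers}, we get
\[
\|\xi\|_{\PP f}^{ps}\ge\Big(1-\frac C{\sqrt n}\Big)\Big(\frac{R_n}{R_{p,s}}\Big)^{ps}e^{-2ps\sqrt{\ell/n}}.
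\]
The right side exceeds $1$ if the constant in the definition of $R_n$ is large enough.
\end{proof}

Note that $\PP f$ is bounded. Indeed, by Proposition \ref{prop_random}, for non-zero $\xi\in\PP f$ the smallest eigenvalue of $A$ is less than $R_n/|\xi|$ with probability at least $n^{-a-1}$, and this is impossible for large $|\xi|$.

\section{Covering by Ellipsoids: Proof of Theorem \ref{thm_cover}}\label{sec_cover}

The sets $\{\xi:\ip{A\xi}{\xi}<R_n|\xi|\}$ are not ellipsoids, and they depend on the Euclidean structure. The body $\PP f$ is affinely covariant, however, so we may change this structure. The following lemma replaces a given ellipsoid with polynomially many better ones.

\begin{lemma}\label{lem_step}
Let $f\in W^{s,p}(\R^n)$ with $\|f\|_q=1$, and let $E$ be a centered ellipsoid of volume radius $r$. Then $E\cap\PP f$ is covered by at most $n^C$ centered ellipsoids of volume radius $\sqrt{rR_n}$.
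\end{lemma}

\begin{proof}
By \eqref{eq_cov}, we may assume that $E=rB^n$. Let $A$ be the random matrix of Proposition \ref{prop_random}. For non-zero $\xi\in E\cap\PP f$, consider
\[
H_\xi=\{B:\ip{B\xi}{\xi}\le rR_n\}.
\]
This is a closed half-space in the space of symmetric matrices, which has dimension $n(n+1)/2$. Since $|\xi|\le r$, we have $\Prob(A\in H_\xi)\ge n^{-a-1}$.

Let $\xi$ run through a countable dense subset of $(E\cap\PP f)\setminus\{0\}$. By Theorem \ref{thm_net}, there are $N\le n^C$ positive definite matrices $A_1,\dots,A_N$ with $\det A_i\ge1$ such that each of these half-spaces contains one of them. So the closed ellipsoids
\[
\{\xi:\ip{A_i\xi}{\xi}\le rR_n\},\qquad i=1,\dots,N,
\]
cover the dense subset, and hence all of $E\cap\PP f$. Their volume radii are at most $\sqrt{rR_n}$, and we enlarge them if necessary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cover}]
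By \eqref{eq_cov}, we may assume that $\|f\|_q=1$. The set $\PP f$ is compact and origin-symmetric and has non-empty interior. By Carath\'eodory's theorem and \eqref{eq_subadd},
\[
\operatorname{conv}\PP f\subseteq(n+1)^{1/s-1}\,\PP f .
\]
So John's theorem (see \cite{Schneider}) gives a centered ellipsoid $E_0$ with
\[
\PP f\subseteq E_0\subseteq(n+1)^{1/s}\,\PP f .
\]
Let $r_0=\vrad(E_0)$. Lemma \ref{lem_step} implies that
\[
r_0\le(n+1)^{1/s}\vrad(\PP f)\le(n+1)^{1/s}\,n^{C/n}\sqrt{r_0R_n},
\]
that is, $r_0\le n^CR_n$.

We now apply Lemma \ref{lem_step} to $E_0$, then to each of the resulting ellipsoids, and so on. After $k$ steps, $\PP f$ is covered by at most $n^{Ck}$ centered ellipsoids of volume radius
\[
R_n\,(r_0/R_n)^{2^{-k}}.
\]
For $k=\lceil\log_2n\rceil$, this is at most $(1+C\log n/n)R_n$, which proves the first statement.

Finally, let $g=f^p$ be the standard Gaussian density on $\R^n$. Then $\|\xi\|_{\PP f}^{ps}=\gamma_{p,s}|\xi|^{ps}$, so $\PP f$ is the ball of radius $\gamma_{p,s}^{-1/(ps)}$. By Jensen's inequality,
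\[
\|f\|_q^p=\Big(\int_{\R^n}g\cdot g^{\frac{ps}{n-ps}}\Big)^{\frac{n-ps}n}
\ge\exp\Big(\frac{ps}n\int_{\R^n}g\log g\Big)=(2\pi e)^{-ps/2}.
\]
Hence $R_{p,s}\|f\|_q^{-1/s}\le\gamma_{p,s}^{-1/(ps)}$.
\end{proof}

A single ellipsoid does not suffice in Theorem \ref{thm_cover}.

\begin{proposition}\label{prop_cube}
Let $0<s<1$ and $p=1$, and let $f$ be the indicator function of $[0,1]^n$. Every centered ellipsoid that contains $\PP f$ has volume radius at least $\sqrt{\pi e/6}\;R_{1,s}$.
\end{proposition}

\begin{proof}
Let $G$ be standard normal. For $p=1$, we have $D(t)=2\,\Prob(2|G|\le t)$, and hence $\gamma_{1,s}=\frac2s\,\E(2|G|)^{-s}$. By Archimedes' theorem, $|G|$ is distributed as $U|G'|$, where $U$ is uniform on $[0,1]$ and $G'$ is an independent standard Gaussian vector in $\R^3$. Jensen's inequality gives $\E|G'|^{-s}\ge3^{-s/2}$. So
\[
R_{1,s}^{-s}=(2\pi e)^{s/2}\,\gamma_{1,s}\ge\Big(\frac{\pi e}6\Big)^{s/2}\frac2{s(1-s)}.
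\]
On the other hand, $\|e_i\|_{\PP f}^s=2/(s(1-s))$ for the standard basis vectors $e_i$. Thus $\sqrt{\pi e/6}\,R_{1,s}\,e_i\in\PP f$ for all $i$, and the claim follows from Hadamard's inequality.
\end{proof}

\section{Optimal Anisotropic Constants: Proof of Theorem \ref{thm_const}}\label{sec_const}

The following lemma shows that an isotropic log-concave measure gives very little mass to any ellipsoid of volume radius slightly below $\sqrt n$, whatever its shape.

\begin{lemma}\label{lem_smallball}
Let $W$ be an isotropic log-concave random vector in $\R^n$ and let $\ell\ge\log n$. If $E$ is a centered ellipsoid with $\vrad(E)\le\sqrt n-C\ell^{3/2}$, then $\Prob(W\in E)\le Ce^{-\ell}$.
\end{lemma}

\begin{proof}
Write $E=\{x:\ip{Ax}{x}\le r^2\}$, where $r=\vrad(E)$ and $\det A=1$. Let $a_1\ge\dots\ge a_n>0$ be the eigenvalues of $A$, with orthonormal eigenvectors $u_1,\dots,u_n$.

If $a_1\ge ne^{2\ell}$, then $W\in E$ implies $|\ip{W}{u_1}|\le e^{-\ell}$. This event has probability at most $2e^{-\ell}$.

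Otherwise, $1+\log a_i\le4\ell$ for all $i$. So $b_i=\min\{a_i,4\ell\}$ satisfies $b_i\ge1+\log a_i$, and therefore $\sum_ib_i\ge n$. The function
\[
F(x)=\Big(\sum_{i=1}^nb_i\ip{x}{u_i}^2\Big)^{1/2}
\]
is $2\sqrt\ell$-Lipschitz, is at most $r$ on $E$, and satisfies $\E F(W)^2\ge n$. By \eqref{eq_conc}, the variance of $F(W)$ is at most $C\ell$, so $\E F(W)\ge\sqrt n-C\sqrt\ell$. A second application of \eqref{eq_conc} gives
\[
\Prob\big(F(W)\le\sqrt n-C\ell^{3/2}\big)\le Ce^{-\ell},
\]
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_const}]
Both sides are invariant under $\sln$ transformations of $K$. So we may assume that a uniform random point of $K$ has the form $vW$, where $W$ is isotropic and $v=L_K|K|^{1/n}$. By \eqref{eq_polar},
\begin{equation}\label{eq_inf}
\frac1{\sigma_{p,s}(K)}=(n+ps)\,|K|\,v^{ps}\inf_{\|f\|_q=1}\E\,\|W\|_{\PP f}^{ps}.
\end{equation}
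Since $R_{p,s}^{-ps}=\gamma_{p,s}(2\pi e)^{ps/2}$, we have to show that the infimum equals
\[
\big(1+O(n^{-1/2}\log^3n)\big)\,\big(\sqrt n/R_{p,s}\big)^{ps}.
\]

Let $\|f\|_q=1$. By Theorem \ref{thm_cover}, the body $\PP f$ is covered by $N\le n^{C\log n}$ centered ellipsoids of volume radius $r=(1+C\sqrt{\log n/n})R_{p,s}$. We apply Lemma \ref{lem_smallball} with $\ell=C\log^2n$, where the constant is so large that the resulting probability is at most $1/(nN)$. For
\[
\tau=\frac{\sqrt n-C\log^3n}r,
\]
the union bound gives $\Prob(W\in\tau\,\PP f)\le1/n$. Hence
\[
\E\,\|W\|_{\PP f}^{ps}\ge\Big(1-\frac1n\Big)\tau^{ps}\ge\Big(1-\frac{C\log^3n}{\sqrt n}\Big)\Big(\frac{\sqrt n}{R_{p,s}}\Big)^{ps}.
\]

For the opposite inequality, let $f$ be the multiple of the $p$-th root of the standard Gaussian density with $\|f\|_q=1$. By the last statement of Theorem \ref{thm_cover}, we have $R_{p,s}B^n\subseteq\PP f$. Using $\E|W|\le\sqrt n$ and \eqref{eq_conc}, we obtain
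\[
\E\,\|W\|_{\PP f}^{ps}\le R_{p,s}^{-ps}\,\E|W|^{ps}\le\Big(1+\frac C{\sqrt n}\Big)\Big(\frac{\sqrt n}{R_{p,s}}\Big)^{ps}.
\]
This proves the formula. As \eqref{eq_aniso} is invariant under dilations of $f$, it also proves the statement on Gaussian densities.

Finally, let $p=1$. Indicator functions of balls are extremal in \eqref{eq_aniso} for $K=B^n$ (see \cite{FS}). By \eqref{eq_polar}, among all radial functions with $\|f\|_q=1$, their multiples have the largest ball as $\PP f$. So the last estimate holds for them as well. In the chosen position, the Legendre ellipsoid of $K$ is a ball, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_loss}]
The first statement follows from Theorem \ref{thm_const} for $K$ and $K^\star$, since $2\pi e\,L_{B^n}^2\to1$.

For the second statement, take $K=\PP f$. The double integral in \eqref{eq_aniso} equals $n|K|$ by \eqref{eq_polar}, and scaling gives
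\[
\sigma_{p,s}(K^\star)=\sigma_{p,s}(B^n)\,(\omega_n/|K|)^{(n+ps)/n}.
\]
Thus the right side of \eqref{eq_affine} is $\sigma_{p,s}(K^\star)\,n|K|$, while \eqref{eq_aniso} gives $\|f\|_q^p\le\sigma_{p,s}(K)\,n|K|$. The claim now follows from the first statement.
\end{proof}

\end{document}
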